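\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage[pdfpagemode=UseNone]{hyperref}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{theorem}{\indent Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfo}{\mathbf{0}}

\begin{document}

\title{\textbf{Translation Orders and Shortest Zero Sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Suppose that a total order on a finite grid in $\mathbb{Z}^3$ is invariant under translation. Must it be induced by a linear function? Beluhov recently proved that it must, through a study of volumes and of the integer points in parallelepipeds. We give a much shorter proof, which examines the signs in a shortest sequence of offsets with sum zero. The same proof applies to partial orders, provided that neighbouring points are comparable. \end{abstract}

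\section{Introduction} \label{intro}

Let $\prec$ be a strict order on a set $S \subseteq \mathbb{Z}^d$. We call it \emph{translation-invariant} when $\bfa \prec \bfb$ implies $\bfa' \prec \bfb'$ for all $\bfa$, $\bfb$, $\bfa'$, $\bfb'$ in $S$ with $\bfb - \bfa = \bfb' - \bfa'$. Following \cite{Be}, a \emph{translation order} is a translation-invariant strict total order, and it is \emph{weighted} when some linear function $f : \mathbb{R}^d \to \mathbb{R}$ satisfies $\bfa \prec \bfb \Leftrightarrow f(\bfa) < f(\bfb)$ on $S$. For which sets $S$ are the weighted orders the only translation orders?

This question has a history in several fields. In the theory of comparative probability, Kraft, Pratt, and Seidenberg \cite{KPS} showed that the cube $\{0, 1\}^d$ has this property exactly when $d \le 4$. In computer algebra, Robbiano \cite{R} described the translation orders on the whole lattice as lexicographic combinations of linear functions. In economics, Sertel and Slinko \cite{SS} established the property for discrete triangles, and showed that it can fail for discrete simplices of higher dimension.

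Our subject is the case of a \emph{grid}, meaning a product of finite integer intervals. For planar grids, the property was conjectured by Bhattacharya and proved by Ren and Huang, in an equivalent form; see \cite[Section 3]{Be} for an account of their work. Beluhov \cite{Be} extended this to all finite, convex, centrally symmetric sets in $\mathbb{Z}^2$, and gave counterexamples on four-dimensional grids. The main result of that paper, and the one which we reprove here, is the following:

\begin{theorem}[Beluhov] \label{main} On a grid in $\mathbb{Z}^3$, all translation orders are weighted. \end{theorem}

The proof in \cite[Sections 5--7]{Be}, which is the only earlier one that we know of, takes a simplex of least dimension and volume which surrounds the origin and whose vertices are offsets from smaller points to greater ones. It then shrinks this simplex, in three cases according to the position of the integer points in an associated parallelepiped. The last case ends with the minimisation of a determinant in nine variables.

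We minimise instead the number of terms in a sequence of such offsets with sum zero, allowing repetitions. The key observation is that a term with no negative components can be deleted and shared out among the other terms, one unit at a time. After that, an inspection of signs and one pairing argument finish the proof. No volumes or determinants are involved, and no separate treatment of the planar case is required.

The argument makes very little use of totality, and so it gives a stronger statement at no extra cost:

\begin{theorem} \label{partial} Let $\prec$ be a translation-invariant strict partial order on a grid $S$ in $\mathbb{Z}^3$. Suppose that any two points of $S$ at distance $1$ are comparable. Then there is a linear function $f$ such that $\bfa \prec \bfb$ implies $f(\bfa) < f(\bfb)$. \end{theorem}

When $\prec$ is total, such an $f$ is injective on $S$ and the implication is an equivalence. Thus Theorem \ref{partial} contains Theorem \ref{main}.

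Section \ref{init} makes the standard reduction to zero sums, and Section \ref{3d} shows that no such sum exists. In Section \ref{further}, we explain why the argument stops at three dimensions.

\section{Initial Observations} \label{init}

Fix $S$ and $\prec$ as in Theorem \ref{partial}. Write $S = I_1 \times I_2 \times I_3$, where the interval $I_i$ consists of $m_i + 1$ integers. We allow $m_i = 0$. The differences of the points of $S$ form the box \[D = \{(x_1, x_2, x_3) \in \mathbb{Z}^3 \mid |x_i| \le m_i \text{ for all } i\}.\] We write $\bfe_1$, $\bfe_2$, $\bfe_3$ for the standard basis, and $\bfu \le \bfv$ when this inequality holds in each component.

As in \cite{Be}, a point $\bfu$ of $D$ is \emph{black} when $\bfu = \bfb - \bfa$ for some $\bfa \prec \bfb$. By translation invariance, $\bfa \prec \bfb$ then holds for every pair of points in $S$ with $\bfb - \bfa = \bfu$. Since the order is strict, the origin $\bfo$ is not black. Our task is to find a linear function which is positive at all black points.

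If $m_i \ge 1$, then one of $\pm\bfe_i$ is black, because points at distance $1$ are comparable. Reflecting a coordinate affects neither the hypotheses nor the conclusion of the theorem. We may therefore assume that \emph{$\bfe_i$ is black whenever $m_i \ge 1$}.

We need two rules for producing black points. The first one is the triangle rule of \cite[Section 2]{Be}, whose short proof we include.

\begin{lemma} \label{rules} Let $\bfu$ be black.

\textnormal{(i)} If $\bfv$ is black and $\bfu + \bfv \in D$, then $\bfu + \bfv$ is black.

\textnormal{(ii)} If $\bfv \in D$ and $\bfv \ge \bfu$, then $\bfv$ is black. \end{lemma}

\begin{myproof} (i) Any two of the points $\bfo$, $\bfu$, $\bfu + \bfv$ differ by an element of $D$. Hence, for each $i$, their $i$-th components lie in an interval of length $m_i$, and so some translation by an integer vector $\bfa$ moves all three points into $S$. Then $\bfa \prec \bfa + \bfu \prec \bfa + \bfu + \bfv$, and transitivity applies.

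(ii) We can walk from $\bfu$ to $\bfv$ inside $D$ by steps of the form $\bfe_i$ with $m_i \ge 1$. These steps are black. By (i), so is every point on the walk. \end{myproof}

A \emph{cycle} is a nonempty finite sequence of black points, not necessarily distinct, whose sum is $\bfo$. The next lemma is the classical cancellation criterion of measurement theory; compare \cite{KPS} and \cite{Sc}.

\begin{lemma} \label{sep} If there are no cycles, then some linear function is positive at all black points. \end{lemma}

\begin{myproof} We may assume that black points exist. Let $K$ be their convex hull. If $\bfo \in K$, then the system $\lambda_\bfu \ge 0$, $\sum \lambda_\bfu = 1$, $\sum \lambda_\bfu\bfu = \bfo$, with $\bfu$ running over the black points, defines a nonempty polytope. The system has integer coefficients, so any vertex of this polytope is rational, and clearing its denominators gives the multiplicities of a cycle.

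Thus $\bfo \notin K$. The point $\bfw$ of $K$ nearest to $\bfo$ satisfies $\bfw \cdot \bfx \ge \bfw \cdot \bfw > 0$ for all $\bfx \in K$, and we take $f(\bfx) = \bfw \cdot \bfx$. \end{myproof}

\section{Three-Dimensional Grids} \label{3d}

It remains to show that there are no cycles. Call a point \emph{mixed} when it has both a positive and a negative component. By two terms of a sequence, we always mean terms with different indices.

\begin{lemma} \label{short} In a shortest cycle, every term is mixed and no two terms have their sum in $D$. \end{lemma}

\begin{myproof} If two terms had their sum in $D$, then this sum would be black by Lemma \ref{rules}(i). Replacing the two terms with it would give a shorter cycle.

No term $\bfu$ satisfies $\bfu \le \bfo$, or else $\bfo$ would be black by Lemma \ref{rules}(ii).

Finally, suppose that some term $\bfu$ satisfies $\bfu \ge \bfo$. As $\bfu \neq \bfo$, it is not the only term. Delete it, leaving a nonempty sequence with sum $-\bfu \le \bfo$, and repeat the following step for as long as the sum is nonzero. Choose $i$ such that the $i$-th component of the sum is negative, choose a term whose $i$-th component is negative, and add $\bfe_i$ to that term. The term stays in $D$, and so it stays black by Lemma \ref{rules}(ii). Each step raises one negative component of the sum by $1$. Hence the sum eventually becomes $\bfo$, and we have a shorter cycle once again. \end{myproof}

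We now show that the two properties in Lemma \ref{short} are incompatible. This is a fact about the box alone, with no reference to the order. The idea of asking which coordinate pushes a sum out of the box also appears in \cite[Lemma 16]{Be}, for three particular sums. For the general problem of finding a few terms of a sequence whose sum lies in a box, see Buchin, Matou\v{s}ek, Moser, and P\'alv\"olgyi \cite{BMMP}.

\begin{lemma} \label{box} In every nonempty sequence of mixed points of $D$ with sum $\bfo$, some two terms have their sum in $D$. \end{lemma}

\begin{myproof} Suppose not. Then any two terms \emph{clash} at some position $i$, in the sense that the sum of their $i$-th components exceeds $m_i$ in absolute value. This can happen only when these two components are both positive or both negative.

First, at each position some term is positive and some term is negative. Otherwise, since the sum is $\bfo$, all terms vanish at one position, say the third. Every term then has signs $(+, -, 0)$ or $(-, +, 0)$. Both patterns must occur, but terms with these two patterns cannot clash.

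Define the \emph{type} of a term to be the set of positions at which it is positive. This is a subset of $\{1, 2, 3\}$ of size one or two. Terms of complementary types cannot clash, and so two complementary types never both occur.

Next, all types which occur have the same size. Otherwise, there are two of different sizes, and since they are not complementary we may number the positions so that they are $\{1\}$ and $\{1, 2\}$. This excludes the types $\{2, 3\}$ and $\{3\}$. A term which is positive at position $3$ must then have type $\{1, 3\}$, and a term which is negative at position $1$ must have type $\{2\}$. Both terms exist, yet their types are complementary.

If the common size is two, then each term has exactly one negative component, and we negate the whole sequence. So we may assume that all types have size one. Let $k_i \ge 1$ be the number of terms of type $\{i\}$, and number the positions so that $k_3$ is the least of these numbers. Form $k_3$ disjoint pairs, each consisting of a term of type $\{1\}$ and a term of type $\{2\}$. Such a pair can clash only at position $3$, where neither term is positive.

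Now add up the third components of all terms. Each of the $k_3$ pairs contributes less than $-m_3$. Each of the $k_3$ terms of type $\{3\}$ contributes at most $m_3$. Every other term contributes at most $0$. The total is therefore negative, whereas it should be zero. \end{myproof}

By Lemmas \ref{short} and \ref{box}, there is no shortest cycle, and hence no cycle at all. Lemma \ref{sep} now supplies a linear function $f$ with $f(\bfb - \bfa) > 0$ whenever $\bfa \prec \bfb$. This proves Theorem \ref{partial}, and with it Theorem \ref{main}.

\section{Higher Dimensions and Further Remarks} \label{further}

The comparability hypothesis cannot be dropped from Theorem \ref{partial}. Consider the four vectors \[(1, 1, 1), \quad (1, -1, -1), \quad (-1, 1, -1), \quad (-1, -1, 1).\] On the grid $\{0, 1\}^3$, declare $\bfa \prec \bfb$ exactly when $\bfb - \bfa$ is one of them. This orients the four long diagonals of the cube, which have no endpoints in common, and so it defines a translation-invariant strict partial order. Since the four vectors add up to $\bfo$, no linear function is positive at all of them. No two of them have their sum in $[-1, 1]^3$, so they also show that Lemma \ref{box} needs its terms to be mixed.

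Lemmas \ref{rules}--\ref{short} hold in every dimension, with the same proofs. The dimension matters only in Lemma \ref{box}. Indeed, one extra coordinate is enough to make all four of the above vectors mixed: the points \[(1, 1, 1, -1), \quad (1, -1, -1, 1), \quad (-1, 1, -1, 0), \quad (-1, -1, 1, 0)\] add up to $\bfo$, and no two of them have their sum in $[-1, 1]^4$. Some such failure is unavoidable, in view of the unweighted translation order on the $2 \times 2 \times 2 \times 3$ grid given in \cite[Section 8]{Be}.

\end{document}
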